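\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
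\DeclareMathOperator{\sqp}{sq}
\DeclareMathOperator{\ord}{ord}

\title{Error terms for counting number fields by their smallest defining polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How accurately can one count the degree $n$ number fields defined by an integer polynomial with coefficients of size at most $X$? Arango-Pi\~neros, Gundlach, Lemke Oliver, McGown, Sawin, Serrano L\'opez, Shankar and Varma found the main term, which is $\frac{27}{\pi^2}X^2$ for $n=2$ and $C_nX^{n+1}$ for $n\geq3$.

We show that for $n=2$ the error is negative and has size $X^{3/2+o(1)}$. For $n\geq 3$ we show that the relative error is $O(\exp(-c\sqrt{\log X}))$, whichever norm is used to measure the coefficients. In this generality the bound is sharp up to a power of $\log\log X$ in the exponent. In particular, in every degree $n\geq3$ there is a norm for which no power saving holds.
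\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Ht(f)$ be the largest absolute value of a coefficient of a polynomial $f$. The $\PP^1$-height $\Ht(K)$ of a degree $n$ number field $K$ is the least value of $\Ht(f)$ among the $f\in\ZZ[x]$ for which $K_f=\QQ[x]/(f)$ is isomorphic to $K$. Let $N_n(X)$ be the number of isomorphism classes of degree $n$ fields with $\Ht(K)\leq X$. The main theorem of \cite{AP} says that $N_2(X)\sim\frac{27}{\pi^2}X^2$, and that $N_n(X)\sim C_nX^{n+1}$ with $C_n>0$ for $n\geq3$. It gives no rate of convergence. In this article we supply one in every degree, with the optimal exponent in degree two.

\begin{theorem}\label{thm:main}
Let $X$ be large.
\begin{enumerate}[(i)]
\item For every $\eps>0$,
\[
X^{3/2}(\log X)^{1/4}\ \ll\ \frac{27}{\pi^2}X^2-N_2(X)\ \ll_\eps\ X^{3/2+\eps}.
\]
\item For every $n\geq3$ there is $c=c(n)>0$ such that
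\[
N_n(X)=C_nX^{n+1}+O\bigl(X^{n+1}\exp(-c\sqrt{\log X})\bigr).
\]
\end{enumerate}
\end{theorem}

One might expect a power saving in (ii) as well. To examine this, we let the norm vary. If $B$ is the closed unit ball of a norm on the real polynomials of degree at most $n$, let $N_B(X)$ be the number of degree $n$ fields defined by an integer polynomial in $XB$. Thus $N_B=N_n$ when $B$ is the cube $[-1,1]^{n+1}$.

\begin{theorem}\label{thm:norms}
Let $n\geq3$.
\begin{enumerate}[(i)]
\item There is $c=c(n)>0$ such that for every norm there is $C_B>0$ with
\[
N_B(X)=C_BX^{n+1}+O_B\bigl(X^{n+1}\exp(-c\sqrt{\log X})\bigr).
\]
\item There are a norm $\|\cdot\|$ and a constant $C$ such that, for arbitrarily large $X$,
\[
|N_B(X)-C_BX^{n+1}|\geq X^{n+1}\exp\bigl(-C\sqrt{\log X}\,(\log\log X)^3\bigr).
\]
If $n\geq6$ and $\eps>0$, this norm can be chosen with $\Ht\leq\|\cdot\|\leq(1+\eps)\Ht$.
\end{enumerate}
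\end{theorem}

The large error does not come from unrelated polynomials that happen to define one field. Call two polynomials \emph{equivalent} if, as binary $n$-ic forms, they differ by a substitution in $\mathrm{GL}_2(\QQ)$ and a rational scalar. The second main theorem of \cite{AP} bounds the following count by $o(X^{n+1})$.

\begin{theorem}\label{thm:unique}
For $n\geq3$ there is $\delta=\delta(n)>0$ such that only $O(X^{n+1-\delta})$ irreducible $f\in\ZZ[x]$ of degree $n$ and height at most $X$ define the same field as an inequivalent polynomial of height at most $X$.
\end{theorem}

\begin{remark}
For $n\geq3$ we do not decide whether a power saving holds for the norm $\Ht$ itself. Theorem~\ref{thm:norms} shows that, for $n\geq6$, a proof of one could not survive arbitrarily small changes of the norm.
\end{remark}

\subsection{History and motivation}
Ellenberg and Venkatesh \cite[Remark 3.3]{EV} predicted the order of growth of the number of fields with a small integral generator. Bhargava, Shankar and Wang \cite{BSW1} confirmed the prediction by means of their squarefree sieve for discriminants. Its extension to binary forms \cite{BSW2} is an input both to \cite{AP} and to this article.

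The study of $\Ht(K)$ for individual fields goes back to Ruppert \cite{Ruppert}, whose conjecture $\Ht(K)\ll_n|\Disc K|^{1/2}$ was recently proved by Bhargava and Vemulapalli \cite{BV}. For a quadratic field of discriminant $d$, one has $\Ht(K)\sim\sqrt{|d|/4}$ as $d\to-\infty$ \cite{Ruppert} and $\Ht(K)\sim\sqrt{d/5}$ as $d\to\infty$ \cite{AP}. These results rest on the equidistribution of Heegner points and closed geodesics, and they give the main term of $N_2(X)$. We know of no earlier error term for $N_n(X)$ in any degree.

\subsection{Background}
Let $V_n$ be the space of binary forms $f=\sum_{i=0}^nf_ix^iy^{n-i}$. We write $f(x)=f(x,1)$, so that $f_0$ is the constant term; this reverses the indexing of \cite{AP}. For $\gamma=\mat abcd$, put $f^\gamma=f(ax+by,cx+dy)$. The largest absolute value of an entry of a matrix or vector is denoted by $|\cdot|$. If $f\in V_n(\ZZ)$ is irreducible over $\QQ$, let $\sqp(f)$ be the largest integer whose square divides $\Disc(f)$. Then $\Disc(f)=m^2\Disc(K_f)$ for an integer $1\leq m\leq\sqp(f)$.

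A \emph{cube of side $L$}, for a positive integer $L$, is a set $v+[0,L)^k$ with $v\in\ZZ^k$. We often tile $\RR^k$ by cubes of side $L=\lfloor\sqrt X\rfloor$ and use the following standard fact:
\begin{equation}\label{eq:boundary}
\text{the tiles meeting the boundary of a convex subset of $[-X,X]^k$ have total volume $O_k(X^{k-1/2})$.}
\end{equation}
Implied constants may depend on $n$. The letter $\delta$ denotes a positive constant depending on $n$, which may decrease from one statement to the next. We put $e(x)=e^{2\pi ix}$.

\subsection{Strategy of proof}
For $n=2$ we only need to represent most discriminants by small forms. This allows us to replace equidistribution by the classical mean square form of the circle method, which works in cubes of side $X^{1/2+\eps}$. Near the largest possible discriminant $5X^2$ there are too few forms, and this gives the lower bound (Section~\ref{sec:quadratic}).

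For $n\geq3$, most forms define a field with discriminant not much smaller than $X^{2n-2}$ (Section~\ref{sec:special}). A determinant inequality shows that all small forms defining such a field are related by small matrices (Section~\ref{sec:unique}). This takes the place of the $S_n$-closures used in \cite{AP}. It remains to count forms that avoid many congruence conditions, whose moduli are far from coprime. We do so by transferring to residue classes the proof of Bazzi's theorem in circuit complexity (Sections~\ref{sec:sieve} and~\ref{sec:counting}).

For Theorem~\ref{thm:norms}(ii), consider forms with $f_0,f_1\asymp X$ and $f_i\ll X/Y^{i-1}$ for $i\geq2$. If $f_0$ has a prime factor $q\leq Y$, then $f(qx)/q$ is another integral form of height $O(X)$. We cut from the unit ball a small cap consisting of such forms, and show that the fields which are lost correspond essentially to the $f$ for which $f_0$ has no small prime factor. Such integers are irregularly distributed, a fact that also underlies Maier's theorem on primes in short intervals \cite{Maier}. This is done in Section~\ref{sec:norms}.

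\section{The quadratic case}\label{sec:quadratic}

\subsection{Setup}
Let $\DD$ be the set of discriminants of quadratic fields, and put $Q(a,b,c)=b^2-4ac$. For $d\in\DD$ we have $\Ht(\QQ(\sqrt d))\leq X$ exactly when $m^2d=Q(x)$ for some integer $m\geq1$ and some $x\in\ZZ^3$ with $|x|\leq X$. This forces $-4X^2\leq d\leq5X^2$. Call $d\in\DD\cap[-4X^2,5X^2]$ \emph{missed} if $\Ht(\QQ(\sqrt d))>X$. There are $\frac3{\pi^2}N+O(\sqrt N)$ elements of $\DD$ of each sign with $|d|\leq N$, so
\begin{equation}\label{eq:missed}
\frac{27}{\pi^2}X^2-N_2(X)=\#\{d\text{ missed}\}+O(X).
\end{equation}

\begin{lemma}\label{lem:missed}
There are $\gg X^{3/2}(\log X)^{1/4}$ missed discriminants.
\end{lemma}
\begin{proof}
Let $U=\eta X^{1/2}(\log X)^{1/4}$, where $\eta>0$ is a small constant. Suppose that $d\in\DD\cap[5X^2-XU,5X^2]$ is not missed. Then $m=1$ above, and after changing signs $d=b^2+4ac$ with $0\leq a,b,c\leq X$. As $(X^2-b^2)+4(X^2-ac)\leq XU$, each of $a,b,c$ is at least $X-U$. Put $s=b+2a+2c$, $u=a-b$ and $v=c-b$. Then
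\[
5d=s^2-4(u^2-3uv+v^2).
\]
There are $O(U)$ choices for $s$. A fixed binary quadratic form of nonsquare discriminant represents $O(N/\sqrt{\log N})$ integers in $[-N,N]$ \cite{Bernays}, so $u^2-3uv+v^2$ takes $O(U^2/\sqrt{\log X})$ values. Hence there are $O(\eta^2XU)$ such $d$. The interval contains $\frac3{\pi^2}XU+O(X)$ elements of $\DD$, so at least half of them are missed when $\eta$ is small.
\end{proof}

\subsection{Discriminants of forms in a small cube}
Fix $0<\eps<1/20$, on which implied constants may now depend. Suppose that
\[
X^{1/2+\eps}\leq U\leq X^{3/4},\qquad z\in\RR^3,\qquad X/2\leq|z|\leq X,
\]
and let $\mathcal I$ be the set of $d\in\DD$ with $|d-Q(z)|\leq XU/10$.

\begin{proposition}\label{prop:cube}
All but $O(X^{2+11\eps}/U)$ of the $d\in\mathcal I$ equal $Q(x)$ for some $x\in\ZZ^3$ with $|x-z|\leq U$.
\end{proposition}

Put $P=U^2X^{-1-\eps}$. For $(r,q)=1$ and $k\in\ZZ^3$, let
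\[
G(r,k;q)=q^{-3}\sum_{x\bmod q}e\Bigl(\frac{rQ(x)+k\cdot x}q\Bigr),\qquad
A_d(q)=\sum_{\substack{r\bmod q\\(r,q)=1}}G(r,0;q)\,e\Bigl(-\frac{rd}q\Bigr).
\]
The usual bound for quadratic Gauss sums gives $G(r,k;q)\ll q^{-3/2}$.

\begin{lemma}\label{lem:series}
For all but $O(X^{2+4\eps}/U)$ of the $d\in\mathcal I$, we have $\sum_{q\leq P}A_d(q)\gg X^{-\eps/2}$.
\end{lemma}
\begin{proof}
The function $A_d$ is multiplicative, and $\sum_{j\leq k}A_d(p^j)$ equals $\nu_k=p^{-2k}\#\{x\bmod p^k:Q(x)\equiv d\}$. Let $\chi=\bigl(\frac d\cdot\bigr)$. For odd $p\nmid d$ we have $\nu_k=1+\chi(p)/p$ for $k\geq1$. For odd $p\mid d$ we have $\nu_1=1$ and $\nu_k=1-p^{-2}$ for $k\geq2$. For $p=2$, the solutions with $a$ odd show that $\nu_k\geq1$ for $k\geq2$. Since $16\nmid d$, the gradient of $Q$ at a solution modulo $16$ is not divisible by $16$, so $\nu_k$ is constant for $k\geq7$ by Hensel's lemma. Therefore
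\[
\sum_qA_d(q)q^{-s}=L(s+1,\chi)\sum_kh(k)k^{-s},\qquad
\sum_kh(k)k^{-s}=H_d(2^{-s})\prod_{p>2}(1-p^{-2-2s}),
\]
where $H_d$ is a polynomial with bounded degree and coefficients, and $H_d(1)\geq1/2$. In particular $\sum_kh(k)\gg1$ and $\sum_k|h(k)|k^{1/3}\ll1$.

By the P\'olya--Vinogradov inequality, $\sum_{m>N}\chi(m)/m\ll\min(1,X/N)\log X\leq(X/N)^{1/3}\log X$ for all $N>0$. With Siegel's bound $L(1,\chi)\gg|d|^{-\eps/4}$, this gives
\[
\sum_{q\leq X^{5/4}}A_d(q)=L(1,\chi)\sum_kh(k)+O(X^{-1/12}\log X)\gg X^{-\eps/2}.
\]
If $P\leq Z<Z'\leq\min(2Z,X^{5/4})$, the dual form of the additive large sieve \cite[Chapter 7]{IK} gives
\[
\sum_{d\in\mathcal I}\Bigl|\sum_{Z<q\leq Z'}A_d(q)\Bigr|^2\ll(XU+Z^2)\sum_{Z<q\leq Z'}q^{-2}\ll\frac{XU}P+X^{5/4}\ll\frac{X^{2+\eps}}U.
\]
Hence $|\sum_{P<q\leq X^{5/4}}A_d(q)|\leq X^{-\eps}$ with $O(X^{2+4\eps}/U)$ exceptions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
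Fix a smooth $w\colon\RR^3\to[0,1]$ supported in $[-1,1]^3$ and equal to $1$ on $[-\frac12,\frac12]^3$. Put
\[
S(\alpha)=\sum_{x\in\ZZ^3}w\Bigl(\frac{x-z}U\Bigr)e(\alpha Q(x)),\qquad
I(\beta,\xi)=\int_{\RR^3}w\Bigl(\frac{x-z}U\Bigr)e(\beta Q(x)-\xi\cdot x)\dd x.
\]
We must show that $\int_0^1S(\alpha)e(-\alpha d)\dd\alpha$ is usually positive. Every $\alpha$ can be written as $r/q+\beta$ with $(r,q)=1$, $q\leq U$ and $|\beta|\leq1/(qU)$. By Poisson summation,
\[
S(\alpha)=\sum_{k\in\ZZ^3}G(r,k;q)\,I(\beta,k/q).
\]
Put $\Lambda=1+U^2|\beta|$ and $g=\nabla Q(z)$, so that $q\Lambda\leq2U$ and $X\leq|g|\leq4X$. We have
\[
|I(\beta,\xi)|=U^3\Bigl|\int w(u)\,e\bigl(\beta U^2Q(u)+U(\beta g-\xi)\cdot u\bigr)\dd u\Bigr|.
\]
This is $O(U^3\Lambda^{-3/2})$ because $Q$ is nondegenerate. Integration by parts shows that it is also $O_A(U^3(U|\beta g-\xi|/\Lambda)^{-A})$ for every $A$. So, with an error $O(X^{-10})$, we may restrict the sum to the $O(X^{3\eps})$ vectors $k$ with
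\begin{equation}\label{eq:k}
|k-q\beta g|\leq X^\eps q\Lambda/U.
\end{equation}

\emph{Major arcs.} These are the disjoint arcs with $q\leq P$ and $|\beta|\leq P/(qU^2)$. On them $|q\beta g|\leq4X^{-\eps}$ and $X^\eps q\Lambda/U\leq2U/X$, so no $k\neq0$ satisfies \eqref{eq:k}. Choose $j$ with $|g_j|\geq X$. For $|x-z|\leq U$ we have $|\partial_jQ(x)|\geq X/2$ and $|\nabla Q(x)|\leq5X$. Hence $I(\beta,0)\ll_AU^3(1+XU|\beta|)^{-A}$. At the ends of each arc $XU|\beta|\geq X^{1/4}$, so the integral over $\beta$ can be extended to $\RR$. The major arcs thus contribute
\[
J(d)\sum_{q\leq P}A_d(q)+O(X^{-5}),\qquad J(d)=\int_\RR I(\beta,0)e(-\beta d)\dd\beta.
\]
Here $J(d)$ is the density at $d$ of the image under $Q$ of the measure $w((x-z)/U)\dd x$. Let $d\in\mathcal I$. If the two coordinates of $x-z$ other than the $j$th are at most $U/100$ in size, then $Q(x)=d$ has a solution with $|x_j-z_j|\leq U/2$. Therefore $J(d)\gg U^2/X$. By Lemma~\ref{lem:series}, the major arcs contribute $\gg U^2X^{-1-\eps/2}$ with $O(X^{2+4\eps}/U)$ exceptions.

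\emph{Minor arcs.} Here $q\Lambda>P$. Let $P\leq R\leq2U$, and consider the $\alpha$ with $R<q\Lambda\leq2R$ for which \eqref{eq:k} has a solution. For these, $S(\alpha)\ll X^{3\eps}U^3R^{-3/2}$. The number $q\beta g_j$ is $O(RX/U^2)$ and lies within $2X^\eps R/U$ of an integer. So these $\alpha$ have measure
\[
\ll\sum_{q\leq2R}q\cdot\frac1{qX}\Bigl(1+\frac{RX}{U^2}\Bigr)\frac{X^\eps R}U\ll\frac{X^\eps R^2}{XU}\Bigl(1+\frac{RX}{U^2}\Bigr).
\]
Their contribution to $\int|S|^2$ is $\ll X^{7\eps}(U^5/(XR)+U^3)\ll X^{8\eps}U^3$. Summing over dyadic $R$, the integral of $|S|^2$ over the minor arcs is $O(X^{9\eps}U^3)$. By Bessel's inequality, the minor arcs contribute at most $U^2X^{-1-\eps}$ in absolute value for all but $O(X^{2+11\eps}/U)$ integers $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
By \eqref{eq:missed} and Lemma~\ref{lem:missed}, it remains to bound the number of missed $d$ from above. We discard those within $10X^{3/2+\eps}$ of an end of $[-4X^2,5X^2]$. Let $10X^{3/2+\eps}\leq h\leq5X^2$, and let $d_0$ be a point of this interval whose distance to the nearer end lies in $[h,2h]$. Put $U=\min(h/(10X),X^{3/4})$. On the connected set $|z|=X-U$, the form $Q$ takes every value in $[-4(X-U)^2,5(X-U)^2]$, so $Q(z)=d_0$ for some such $z$. By Proposition~\ref{prop:cube}, there are $O(X^{2+11\eps}/U)$ missed $d$ within $XU/10$ of $d_0$. The range belonging to $h$ is covered by $O(h/(XU))$ such intervals, so it contains
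\[
\ll hX^{1+11\eps}U^{-2}\ll X^{11\eps}\bigl(X^3h^{-1}+hX^{-1/2}\bigr)
\]
missed discriminants. The sum over dyadic $h$ is $O(X^{3/2+11\eps})$. \qed

\section{Special forms}\label{sec:special}

From now on $n\geq3$. In this section we make the estimates of \cite[Section 3]{AP} quantitative.

\subsection{Forms with small discriminant}

\begin{lemma}\label{lem:smalldisc}
For $1\leq R\leq X$, there are $O(X^{n+1}R^{-1/(2n-2)})$ forms $f\in V_n(\ZZ)$ with $\Ht(f)\leq X$ and $|\Disc(f)|\leq X^{2n-2}/R$.
\end{lemma}
\begin{proof}
Put $U=XR^{-1/(2n-2)}\geq1$. There are $O(UX^n)$ forms with $|f_n|\leq U$. As a polynomial in $f_0$, the discriminant has degree $n-1$ and leading coefficient $\pm n^nf_n^{n-1}$. If $|f_n|>U$ and $|\Disc(f)|\leq U^{2n-2}$, then $f_0$ is within $U$ of a root of this polynomial. This again leaves $O(UX^n)$ forms.
\end{proof}

\subsection{Forms with a large square in the discriminant}
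We use three known results.
\begin{enumerate}[(a)]
\item There are $O(X^{n+1/2}\log X)$ reducible forms of height at most $X$ \cite[Theorem 2.1]{Cohen}.
\item For $M\geq1$, the number of forms of height at most $X$ such that $p^2\mid\Disc(f)$ for some prime $p>M$ is $O(X^{n+1+1/(88n^5)}M^{-1/2}+X^{n+1-1/(88n^6)})$ \cite[Theorem 5]{BSW2}.
\item The density $\varpi(a)$ of the forms with $a^2\mid\Disc(f)$ is multiplicative in $a$, and $\varpi(p^k)\ll p^{-\max(2,k)}$ for $k\geq1$ \cite[Sections 3.3 and 3.4]{AP}.
\end{enumerate}

\begin{lemma}\label{lem:square}
Let $\mathcal R\subset[-X,X]^{n+1}$ be convex and let $S\geq1$. The number of integral $f\in\mathcal R$ that are reducible or have $\sqp(f)>S$ is $O(\vol(\mathcal R)S^{-1/3}+X^{n+1-\delta})$.
\end{lemma}
\begin{proof}
We follow \cite[Section 3.4]{AP}. Put $M=X^{1/(22n^5)}$. We may assume that $S\leq M$. By (a) and (b), we may also assume that $f$ is irreducible and that all prime factors of $\sqp(f)$ are at most $M$. If $\sqp(f)>S$, it then has a divisor $a$ with $S<a\leq M^2$. In a cube of side $\lfloor\sqrt X\rfloor$, a proportion $O(\varpi(a))$ of the integral forms satisfy $a^2\mid\Disc(f)$. By (c), the Euler product for $\sum_a\varpi(a)a^{1/3}$ converges, so $\sum_{a>S}\varpi(a)\ll S^{-1/3}$. Now sum over the tiles that meet $\mathcal R$, using \eqref{eq:boundary}.
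\end{proof}

Lemma~\ref{lem:smalldisc} and the case $S=R^{1/2}$ of Lemma~\ref{lem:square} give the following.

\begin{corollary}\label{cor:generic}
For $1\leq R\leq X$, all but $O(X^{n+1}R^{-\delta})$ integral forms of height at most $X$ are irreducible and satisfy $|\Disc K_f|^{1/2}\geq X^{n-1}/R$.
\end{corollary}

\section{Uniqueness of binary forms}\label{sec:unique}

The next proposition is a version for two generators of Silverman's inequality between heights and discriminants \cite{Silverman}.

\begin{proposition}\label{prop:two}
Let $f,g\in V_n(\ZZ)$ be irreducible forms defining the same field $K$.
\begin{enumerate}[(i)]
\item If they are not equivalent, then $|\Disc K|^{1/2}\ll\Ht(f)^{n-3}\Ht(g)$.
\item If $g=\lambda f^\gamma$, where $\lambda\in\QQ^\times$ and $\gamma$ has coprime integer entries, then $|\gamma|^{n-2}|\Disc K|^{1/2}\ll\Ht(f)^{n-2}\Ht(g)$.
\end{enumerate}
\end{proposition}
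\begin{proof}
We may assume that $f$ and $g$ are primitive. Let $\alpha,\beta\in K$ be roots of $f(x)$ and $g(x)$. The elements $\alpha^i\beta^j$ with $0\leq i\leq k$ and $0\leq j\leq1$ lie in the fractional ideal $(1,\alpha)^k(1,\beta)$, of norm $|f_n^kg_n|^{-1}$. Let $M_k$ be the $n\times(2k+2)$ integer matrix of their coordinates in a $\ZZ$-basis of this ideal. The determinant formed from the conjugates of any $n$ of them is $\ll\prod_\sigma\max(1,|\sigma\alpha|)^k\max(1,|\sigma\beta|)$, where $\sigma$ runs over the complex embeddings of $K$. The Mahler measure of a form is $O(\Ht)$, so
\begin{equation}\label{eq:minors}
\text{every $n\times n$ minor of $M_k$ is }O\bigl(\Ht(f)^k\,\Ht(g)\,|\Disc K|^{-1/2}\bigr).
\end{equation}
Let $U_k$ be the $\QQ$-span of these elements. Then $U_{k+1}=U_k+\alpha U_k$. Since $1\in U_k$ and $\alpha$ generates $K$, the spaces $U_k$ increase strictly until they equal $K$.

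(i) A linear relation among $1,\alpha,\beta,\alpha\beta$ would make $\alpha$ the image of $\beta$ under some $\gamma\in\mathrm{GL}_2(\QQ)$, and then $g$ would be proportional to $f^\gamma$. So $\dim U_1=4$, whence $n\geq4$ and $U_{n-3}=K$. Some $n\times n$ minor of $M_{n-3}$ is therefore a nonzero integer, and we apply \eqref{eq:minors}.

(ii) Write $\gamma=\mat abcd$ and choose $\alpha=(a\beta+b)/(c\beta+d)$. As $\dim U_0=2$, we have $U_{n-2}=K$, so the kernel of $M_{n-2}$ has rank $n-2$. The polynomial $F(u,v)=(du-b)+v(cu-a)$ vanishes at $(\alpha,\beta)$. Hence this kernel contains the coefficient vectors of $u^iF$ for $0\leq i\leq n-3$. These vectors are independent modulo every prime, so their maximal minors are coprime integers. Among those minors are, up to sign, the $(n-2)$th powers of $a,b,c,d$. Up to signs, the maximal minors of a matrix of full rank are proportional to the complementary minors of a basis of its kernel. By coprimality, the factor of proportionality here is a nonzero integer. So some minor of $M_{n-2}$ has absolute value at least $|\gamma|^{n-2}$, and we apply \eqref{eq:minors} again.
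\end{proof}

Let $\Gamma(R)$ be the set of pairs $(\lambda,\gamma)$, with $\lambda\in\QQ^\times$ and $\gamma$ a nonsingular integer matrix, such that the entries of $\gamma$ and the numerator and denominator of $\lambda$ have absolute value at most $R^{2n+2}$.

\begin{corollary}\label{cor:matrices}
Let $R\leq X^{1/2}$ be sufficiently large. Suppose that irreducible $f,g\in V_n(\ZZ)$ of height at most $X$ define the same field $K$, and that $|\Disc K|^{1/2}\geq X^{n-1}/R$. Then $g=\lambda f^\gamma$ for some $(\lambda,\gamma)\in\Gamma(R)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:two}, $g=\lambda f^\gamma$ with $\gamma$ integral and $|\gamma|\ll R$. If $k$ is the content of $f$ or of $g$, then $k^{2n-2}|\Disc K|\ll X^{2n-2}$, so $k\ll R$. The content of $f^\gamma$ divides $(\det\gamma)^n$ times that of $f$, so it is $O(R^{2n+1})$. Finally, $|\lambda|$ is the ratio of the contents of $g$ and $f^\gamma$.
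\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take $R=X^{1/2}$ in Corollaries~\ref{cor:generic} and~\ref{cor:matrices}.
\end{proof}

\section{Sieving by residue classes}\label{sec:sieve}

\begin{proposition}\label{prop:sieve}
Let $d\geq1$ and $T\geq2$. Let $\mathcal A\subset\ZZ^d$ be the complement of a union of cosets of lattices $q\ZZ^d$ with $q\leq T$, and let $\rho$ be its density. Then every cube of side $L$ contains
\[
L^d\Bigl(\rho+O\Bigl(T^{3d+9}\exp\Bigl(-\frac{\log L}{80(d+2)\log T}\Bigr)\Bigr)\Bigr)
\]
points of $\mathcal A$.
\end{proposition}

This is an arithmetic analogue of Bazzi's theorem that bounded independence fools DNF formulas \cite{Bazzi}, and the ideas of the proof come from that subject. Lemma~\ref{lem:fourier} corresponds to the bound that Linial, Mansour and Nisan \cite{LMN} deduced from H\aa stad's switching lemma \cite{Hastad}. We prove it by adapting Razborov's encoding argument \cite{Raz95}. The deduction of the proposition follows the simplification of Bazzi's proof by Razborov and Wigderson \cite{Raz09}.

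We may take $T$ to be an integer and write the complement of $\mathcal A$ as $A_2\cup\dots\cup A_T$, where $A_q$ is a possibly empty union of classes modulo $q$. We work on $\GG=(\ZZ/N\ZZ)^d$ with the uniform probability measure, where $N=\operatorname{lcm}(1,\dots,T)$.

\begin{lemma}\label{lem:fourier}
Let $F$ be the indicator function of $\mathcal A$, and let $\sigma=1/(20\log T)$. Then $\sum_\chi(\ord\chi)^\sigma|\hat F(\chi)|^2\leq2$, where $\chi$ runs over the characters of $\GG$.
\end{lemma}
\begin{proof}
Let $J$ be the nonnegative multiplicative function with $\sum_{k\mid q}J(k)=q^\sigma$. For $k\mid N$, let $P(k)$ be the set of primes dividing $k$, and let $\omega(k)=\#P(k)$. Put $H_k=\bigoplus_{p^a\|k}p^{a-1}\GG_p$, where $\GG_p$ is the $p$-part of $\GG$. For $h\in H_k$ and $I\subset P(k)$, write $h_I=\sum_{p\in I}h_p$, and define
\[
\partial_hF(x)=\sum_{I\subset P(k)}(-1)^{\#I}F(x+h_I).
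\]
We have $\partial_h\chi=\chi\prod_{p\mid k}(1-\chi(h_p))$. The mean of this product over $h\in H_k$ is $1$ if $k\mid\ord\chi$, and $0$ otherwise. So $\sum_{k\mid\ord\chi}|\hat F(\chi)|^2$ is the mean of $F(x)\partial_hF(x)$ over $x$ and $h$, and
\begin{equation}\label{eq:derivative}
\sum_\chi(\ord\chi)^\sigma|\hat F(\chi)|^2\leq1+\sum_{1<k\mid N}J(k)2^{\omega(k)}\Pr_{x\in\GG,\,h\in H_k}[\partial_hF(x)\neq0].
\end{equation}

Suppose that $k>1$ and $\partial_hF(x)\neq0$. We construct a factorization $k=k_1\cdots k_r$ into pairwise coprime integers $k_i>1$, together with sets $U_i,V_i\subset P(k_i)$. At step $i$ we have the family of points
\[
x+h_{V_1\cup\dots\cup V_{i-1}\cup I},\qquad I\subset P\bigl(k/(k_1\cdots k_{i-1})\bigr),
\]
over which the alternating sum of $F$ is nonzero. If $k_1\cdots k_{i-1}=k$, we stop. Otherwise $F$ is not constant on the family. Let $q_i$ be the least $q$ such that $A_q$ contains one of its points. Let $k_i$ be the product of the prime powers that exactly divide $k/(k_1\cdots k_{i-1})$ and also divide $q_i$. If $p^a\|k$ and $p^a\nmid q_i$, then $h_p\in q_i\GG$. So membership in $A_{q_i}$ depends only on $I\cap P(k_i)$. In particular $k_i>1$, since otherwise $F$ would vanish on the whole family. Choose $U_i$ so that the points with $I\cap P(k_i)=U_i$ lie in $A_{q_i}$. Choose $V_i$ so that the alternating sum over the points with $I\cap P(k_i)=V_i$ is nonzero. This completes step $i$.

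For $z\in\GG$, let $q(z)$ be the least $q$ with $z\in A_q$, and put $q(z)=1$ if there is none. The point
\[
z_i=x+h_{V_1\cup\dots\cup V_{i-1}\cup U_i\cup\dots\cup U_r}
\]
belongs to the $i$th family and to $A_{q_i}$. Hence $q(z_i)=q_i$, and so $k_i\mid q(z_i)$ for all $i$.

Now fix the triples $(k_i,U_i,V_i)$ and let $x$ and $h$ be random. Then $z_1$ is uniform on $\GG$, and
\[
z_{i+1}=z_i-h^{(i)}_{U_i}+h^{(i)}_{V_i},
\]
where the $h^{(i)}\in H_{k_i}$ are uniform, and independent of each other and of $z_1$. This recursion defines random points $z_i$ whether or not the $k_i$ are coprime. Dropping coprimality, we bound the last sum in \eqref{eq:derivative} by
\[
\sum_{r\geq1}\ \sum_{(k_i,U_i,V_i)_{i\leq r}}\ \prod_{i=1}^rJ(k_i)2^{\omega(k_i)}\cdot\Pr[\,k_i\mid q(z_i)\text{ for all }i\leq r\,].
\]
The points $z_1,\dots,z_r$ do not depend on the last triple. Given $q(z_r)=q$, the sum over that triple is
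\[
\sum_{1<k\mid q}J(k)8^{\omega(k)}=\prod_{p^b\|q}\bigl(1+8(p^{b\sigma}-1)\bigr)-1\leq q^{8\sigma}-1\leq e^{2/5}-1<\tfrac12.
\]
By induction the $r$th term is at most $2^{-r}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Let $F_j$ be the indicator function of the complement of $A_2\cup\dots\cup A_j$. Thus $F_1=1$ and $F_j=1-\sum_{q=2}^j1_{A_q}F_{q-1}$. Put $D=L^{1/(4d+8)}$, and let $P_j$ be the part of the Fourier series of $F_j$ formed by the characters of order at most $D$. It is real, and $\|F_j-P_j\|_2^2\leq2D^{-\sigma}$ by Lemma~\ref{lem:fourier}. Put
\[
R_j=1-\sum_{q=2}^j1_{A_q}P_{q-1}.
\]
Then $R_j=1$ wherever $F_j=1$. So $R_j^2-F_j=(R_j-F_j)^2$, which is nonnegative and has mean at most $2T^2D^{-\sigma}$. Consequently
\[
1-\sum_{q=2}^T1_{A_q}R_{q-1}^2\ \leq\ F_T\ \leq\ R_T^2,
\]
and both outer functions have mean $\rho+O(T^3D^{-\sigma})$. They involve only characters of order at most $T^3D^2$, of which there are at most $(T^3D^2)^{d+1}$. Their $L^1$ norms, and hence their Fourier coefficients, are $O(T^3)$. A nontrivial character of order $q$ has average $O(q/L)$ over the integer points of a cube of side $L$. So the average of $F_T$ over the cube is $\rho+O(T^3D^{-\sigma}+T^{3d+9}L^{-1/2})$, as required.
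\end{proof}

\section{Counting fields}\label{sec:counting}

\begin{proof}[Proof of Theorems~\ref{thm:norms}(i) and~\ref{thm:main}(ii)]
After rescaling, assume that $B\subset[-1,1]^{n+1}$. As in \cite[Section 7]{AP}, we select one form for each field. Let $\prec$ be the lexicographic order on $V_n(\RR)$. Then $N_B(X)$ counts the irreducible integral $f\in XB$ that come first among the forms in $XB$ defining $K_f$.

Let $R\leq X^{1/2}$ be large. For $(\lambda,\gamma)\in\Gamma(R)$, the set
\[
B_{\lambda,\gamma}=\{v\in B:\lambda v^\gamma\in B\text{ and }\lambda v^\gamma\prec v\}
\]
is convex. For $v\in B$, put
\[
\mathcal A_v=\{f\in V_n(\ZZ):\lambda f^\gamma\notin V_n(\ZZ)\text{ for all }(\lambda,\gamma)\in\Gamma(R)\text{ with }v\in B_{\lambda,\gamma}\}.
\]
This is the complement of a union of residue classes to moduli at most $R^{2n+2}$. Let $\rho_R(v)$ be its density, and put $c_R=\int_B\rho_R(v)\dd v$.

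Every form $f$ counted by $N_B(X)$ lies in $\mathcal A_{f/X}$. By Corollaries~\ref{cor:generic} and~\ref{cor:matrices}, all but $O(X^{n+1}R^{-\delta})$ of the $f\in XB$ with $f\in\mathcal A_{f/X}$ are counted by $N_B(X)$.

Tile $V_n(\RR)$ by cubes of side $\lfloor\sqrt X\rfloor$, and discard the tiles that meet the boundary of $XB$ or of some $XB_{\lambda,\gamma}$. By \eqref{eq:boundary}, these have volume $R^{O(1)}X^{n+1/2}$. On each remaining tile in $XB$, the set $\mathcal A_{f/X}$ does not vary with $f$, so Proposition~\ref{prop:sieve} applies. We obtain constants $A,c_1>0$, depending only on $n$, such that
\begin{equation}\label{eq:count}
\frac{N_B(X)}{X^{n+1}}=c_R+O\Bigl(R^{-\delta}+R^A\exp\Bigl(-\frac{c_1\log X}{\log R}\Bigr)\Bigr).
\end{equation}
Letting $X\to\infty$ shows that $c_R-c_{R'}\ll R^{-\delta}$ for $R'\geq R$. Hence $c_R=C_B+O(R^{-\delta})$ for some $C_B$. Taking $\log R=\sqrt{c_1\log X/(A+\delta)}$ in \eqref{eq:count} gives the stated error term. If $B$ is the cube, then $C_B=C_n$, which is positive by \cite{AP}. Every $B$ contains a cube about the origin, so $C_B>0$ in general.
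\end{proof}

\section{Norms with a large error term}\label{sec:norms}

\subsection{Setup}
For $M>1$, let
\[
\Pi=\{v\in V_n(\RR):|v_0|,|v_1|\leq1\text{ and }|v_i|\leq M^{-2}\text{ for }i\geq2\}.
\]
Let $\phi^*\in V_n(\RR)$ be given by $\phi^*(x)=x+x^3+\eta x^n$, where $\eta>0$ is small if $n\geq4$, and $\eta=0$ if $n=3$.

\begin{lemma}\label{lem:real}
There is $A_0=A_0(n)\geq1$ with the following property. Suppose that $n\geq6$ or $M^2\geq4nA_0$. Let $\eta$ be small enough in terms of $n$ and $M$, and let $\phi\in V_n(\RR)$ be close enough to $\phi^*$. Let $\gamma=\mat abrs\in\mathrm{GL}_2(\RR)$, where $r$ and $s$ are coprime integers, and put $G=\phi^\gamma/\det\gamma$. Then
\begin{enumerate}[(i)]
\item $|\gamma|\leq A_0\Ht(G)$;
\item if $G\in\Pi$, then $r=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We can write
\[
\phi=c\,(x-z_0y)(x-z_1y)(x-\bar z_1y)\prod_{k=1}^{n-3}(y-x/w_k).
\]
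Here $c$, $z_0$ and $z_1$ are close to $1$, $0$ and $\sqrt{-1}$, and the $w_k$ are the $(n-3)$th roots of $-1/\eta$ up to factors close to $1$. For a linear form $\ell$, write $\|\ell\|=\Ht(\ell^\gamma)$. Heights are multiplicative up to constants, so $\Ht(\phi^\gamma)$ is comparable to the product of the $\|\ell\|$ over the linear factors above.

Since $\gamma$ is real, $\|x-z_1y\|=\|x-\bar z_1y\|\gg|\gamma|\geq1$. Also $\|\ell\|\,\|\ell'\|\gg|\det\gamma|$ whenever the determinant of $\ell$ and $\ell'$ is $\gg1$ in absolute value. For $n=3$ we apply this to $x-z_0y$ and $x-z_1y$. For $n\geq4$ we apply it to $x-z_0y$ and the factor $y-x/w_k$ of least norm. The other $y-x/w_k$ have norm $\gg1$, because $\|y\|\geq1$ and $y$ is a combination with bounded coefficients of any two factors of this type. In all cases $\Ht(\phi^\gamma)\gg|\gamma|\,|\det\gamma|$, with a constant depending only on $n$.

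(ii) Now $|\gamma|\leq A_0$. By the chain rule,
\[
s\,\partial_xG-r\,\partial_yG=(\partial_x\phi)(ax+by,\,rx+sy).
\]
The form $\partial_x\phi$ is close to $y^{n-3}(y^2+3x^2)$. So for real $|x|,|y|\leq1$, the right side has absolute value at least $|rx+sy|^{n-1}-o(1)$, where $o(1)$ can be made as small as we like.

Suppose that $r\neq0$. Evaluating at $(1,0)$ gives $1-o(1)\leq(n|s|+|r|)M^{-2}$. This is impossible if $M^2\geq4nA_0$. It is also impossible if $s=0$, for then $|r|=1$. So $n\geq6$ and $s\neq0$. Evaluating at $(\sgn r,\sgn s)$ gives
\[
(|r|+|s|)^{n-1}-o(1)\leq\sum_{i=0}^n\bigl||s|i-|r|(n-i)\bigr|.
\]
If $|r|=|s|=1$, the sum is at most $(n+1)^2/2\leq2^{n-1}-1$. Otherwise $|r|+|s|\geq3$, and the sum is at most $(|r|+|s|)\,n(n+1)/2\leq(|r|+|s|)(3^{n-2}-1)$. Both cases give a contradiction.
\end{proof}

Fix $M$ and $\eta$ as in the lemma, with $n\eta A_0^{n-3}\leq1$. Fix $0<\tau\leq1/(4n)$ and put $\theta=\sqrt{1-\tau}$. From now on, constants may depend on $M$, $\eta$ and $\tau$. Define
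\[
\langle v,v'\rangle=v_0v_0'+\tau\sum_{i\geq1}v_iv_i',\qquad B_0=\{v\in\Pi:\langle v,v\rangle\leq1\}.
\]
The set $B_0$ is invariant under the group $W$ of the four maps $v\mapsto\pm v(\pm x,y)$.

Let $Y$ be a large integer and put $t=MY$. Consider the box of $v\in V_n(\RR)$ with
\begin{equation}\label{eq:box}
|v_0-\theta|<t^{-1},\qquad\phi^*_i-t^{-3}<t^{i-1}v_i<\phi^*_i\quad(1\leq i\leq n).
\end{equation}
It lies in $\Pi$. Let $v^*$ be the point with $\langle v^*,v^*\rangle=1$ and $v^*_0>0$ whose other coordinates are the midpoints of their intervals. Then $v^*_0=\theta+O(t^{-3})$. Define the cap
\[
\kappa_Y=\{v:\langle v,v\rangle\leq1\text{ and }\langle v,v^*\rangle>1-t^{-2n-6}\}.
\]
Its points are within $O(t^{-n-3})$ of $v^*$, so they satisfy \eqref{eq:box} and lie in $B_0$. Its volume is at least $Y^{-O(1)}$.

A \emph{body} is a set obtained from $B_0$ by removing $W\kappa_Y$ for all $Y$ in some set of large integers. It is $W$-invariant, and it is the intersection of $B_0$ with closed half-spaces. Moreover,
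\begin{equation}\label{eq:inside}
\text{a body contains each $v\in\Pi$ with $\langle v,v\rangle\leq1-\tau$, and hence each $v\in\Pi$ with $|v_0|\leq\tfrac12$.}
\end{equation}
So every body is the unit ball of a norm.

Let $B$ be a body in which only caps $\kappa_{Y'}$ with $Y'\leq Y/2$ have been removed. Comparing the coordinates $v_3$ shows that $\kappa_Y\subset B$. We put $B^-=B\setminus W\kappa_Y$, and compare $N_B$ with $N_{B^-}$. No constant below depends on $B$.

\subsection{The fields lost by removing a cap}
Let $S$ be large, with $S\leq t^{1/(4n)}$. Call $f\in V_n(\ZZ)$ \emph{tight} if
\[
\frac{f(\lambda x+\nu)}{p\lambda}\notin\ZZ[x]
\]
whenever $p\leq S$ is prime, $\lambda\in p^\ZZ\cap[S^{-1},S^{n+1}]$, and $\nu\in\ZZ[1/p]$ has denominator at most $S$. Let $m(f)$ be the largest integer $m\leq S$ such that $m^{i-1}\mid f_i$ for $2\leq i\leq n$. These notions are defined by homogeneous linear congruences, whose moduli are at most $S^{2n+2}$ and have no prime factor above $S$.

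Say that $f$ is \emph{singular} at $(x_0:y_0)\in\PP^1(\mathbf F_p)$ if this point is a multiple root of $f$ modulo $p$ and $p^2\mid f(x_0,y_0)$. This does not depend on the lift $(x_0,y_0)\in\ZZ^2$. The next lemma is a variant of the denominator bound in \cite[Section 7.1]{AP}.

\begin{lemma}\label{lem:content}
Let $f\in V_n(\ZZ)$ be nonzero modulo $p$, and let $\gamma$ be a nonsingular matrix with coprime integer entries. If $f^\gamma/(p^h\det\gamma)$ is $p$-integral for some $h\geq1$, then $p^{h+1}\mid\Disc(f)$, and $f$ is singular at a point of $\PP^1(\mathbf F_p)$.
\end{lemma}
\begin{proof}
By the Smith normal form we may assume that $\gamma=\mat k001$. As $f$ is nonzero modulo $p$, we have $p\mid k$. So $p^{h+1}\mid f_0$ and $p^h\mid f_1$. The discriminant lies in the ideal $(f_0,f_1^2)$ of $\ZZ[f_0,\dots,f_n]$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:lost}
Let $f\in X\kappa_Y$ be integral and irreducible, with $\sqp(f)\leq S^{1/3}$. The following are equivalent:
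\begin{enumerate}[(a)]
\item no integral form in $XB^-$ is equivalent to $f$;
\item $f$ is tight, and all prime factors of $f_0$ exceed $Ym(f)$.
\end{enumerate}
When they hold, no other integral form in $X\kappa_Y$ is equivalent to $f$.
\end{lemma}
\begin{proof}
Suppose that $f$ is not tight, so that some $g=f(\lambda x+\nu)/(p\lambda)$ is integral. Changing $\nu$ by a multiple of $\lambda$, we may assume that $|\nu+\theta|\leq\lambda/2$. By \eqref{eq:box}, $f(z)/X=\theta+z+O(t^{-1/2})$ for complex $|z|\leq t^{1/2}$. So the coefficients of $g/X$ differ by $O(St^{-1/2})$ from those of $(x+(\nu+\theta)/\lambda)/p$. By \eqref{eq:inside}, $g\in XB^-$.

Suppose next that $f_0$ has a prime factor $q\leq Ym(f)$. Put $\lambda=q$ if $q\leq Y$, and $\lambda=q/m(f)$ otherwise. Then $2\leq\lambda\leq Y$, and $g=f(\lambda x)/\lambda$ is integral. By \eqref{eq:box}, $g\in X\Pi$ and $|g_0|\leq X/2$. So again $g\in XB^-$. Thus (a) implies (b).

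Now assume (b), and let $g\in X\Pi$ be an integral form equivalent to $f$. It suffices to show that $g\in Wf$, because $Wf$ avoids $XB^-$ and meets $X\kappa_Y$ only in $f$. The content of $f$ divides $f_0$ and is at most $\sqp(f)<Y$, so $f$ is primitive.

\emph{Normalization.} Write $g=\mu f^{\gamma_0}$, where $\mu\in\QQ^\times$ and $\gamma_0$ has coprime integer entries. By Lemma~\ref{lem:content}, $\mu\det\gamma_0\in\sqp(f)^{-2}\ZZ$. Let $k$ be the greatest common divisor of the bottom row of $\gamma_0$, and put $\gamma=\gamma_0/k=\mat\lambda\nu rs$. Then
\[
g=u\,\frac{f^\gamma}{\det\gamma},\qquad0\neq u\in k^{n-2}\sqp(f)^{-2}\ZZ.
\]
Define $\phi\in V_n(\RR)$ by $\phi_i=t^{i-1}f_i/X$. By \eqref{eq:box}, it is close to $\phi^*$. With $\gamma'=\mat{\lambda/t}{\nu/t}rs$ and $G=\phi^{\gamma'}/\det\gamma'$, we have $g=XuG$. Lemma~\ref{lem:real}(i) gives $\Ht(G)\geq1/A_0$. Hence $|u|\leq A_0$, and $k\leq A_0S^{2/3}\leq S$.

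\emph{The number $u$ is an integer.} Suppose that a prime $p$ divides its denominator. Then $p\mid\sqp(f)$, so $p\leq S$. Multiplying $\gamma$ on the right by an element of $\mathrm{SL}_2(\ZZ)$ that makes its bottom row $(0,1)$, we find $\lambda_1,\nu_1\in k^{-1}\ZZ$ such that $f(\lambda_1x+\nu_1)/(p\lambda_1)$ is $p$-integral. Let $j$ and $j_1$ be the $p$-adic valuations of $k$ and $\lambda_1$, and put $l=\min(j_1,nj+1)$. Then $S^{-1}\leq p^l\leq S^{n+1}$. Write $f(x+\nu_1)=\sum c_ix^i$, where $c_i\in p^{-nj}\ZZ_p$. The coefficients of $f(p^lx+\nu_1)/p^{l+1}$ are $c_ip^{(i-1)l-1}$. They are $p$-integral if $l=j_1$. If $l=nj+1<j_1$, they are $p$-integral for $i\leq1$ because $l<j_1$, and for $i\geq2$ because $(i-1)l-1\geq nj$. Replacing $\nu_1$ by an element of $p^{-j}\ZZ$ congruent to it modulo $p^l\ZZ_p$, we obtain a polynomial in $\ZZ[x]$. This contradicts tightness.

\emph{The matrix $\gamma$ is diagonal.} Since $u\in\ZZ$, we have $G\in\Pi$. By Lemma~\ref{lem:real}, $r=0$ and $|\nu/t|\leq A_0$. Replacing $g$ by an element of $Wg$, we may assume that $g=uf(\lambda x+\nu)/\lambda$ with $u,\lambda>0$. Then
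\[
1\geq g_1/X=u\,\phi'(\nu/t)\geq u\bigl(1+2\nu^2t^{-2}-O(t^{-3})\bigr).
\]
So $u=1$ and $\nu\ll t^{-1/2}$. As $k\nu\in\ZZ$ and $k\leq S$, this forces $\nu=0$.

\emph{Conclusion.} We now have $g=f(\lambda x)/\lambda$, where $\lambda=q/k$ in lowest terms. Integrality of $g$ gives $q\mid f_0$ and $k^{i-1}\mid f_i$ for $i\geq2$, so $k\leq m(f)$. The inequality $g_3\leq XM^{-2}$ gives $\lambda^2(1-t^{-3})\leq Y^2$. Hence $\lambda<Y+1/k$, and so $q\leq Yk\leq Ym(f)$. By (b), $q=1$. Finally $kf_0=g_0\leq X$ and $f_0>X/2$, so $k=1$ and $g=f$.
\end{proof}

Fix an integer $d$ with no prime factor up to $S$. For $m\leq S$, let $w_m$ be the density of the $(f_1,\dots,f_n)\in\ZZ^n$ for which the form with $f_0=d$ is tight and has $m(f)=m$. The congruences involved are invariant under multiplication by units, so $w_m$ does not depend on $d$.

\begin{lemma}\label{lem:weights}
We have $w_1-\sum_{m\geq2}\sqrt m\,w_m\geq1/10$.
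\end{lemma}
\begin{proof}
Clearly $w_m\leq m^{-3}$, and $\sum_{m\geq2}m^{-5/2}<0.35$. If $p\mid m(f)$, then $f$ is singular at $(1:0)$ modulo $p$. If $f$ is not tight, then it has a singular point modulo some $p\leq S$; to see this, apply Lemma~\ref{lem:content} to the least positive integer multiple of $\mat\lambda\nu01$ that is integral. As $p\nmid f_0$, the point $(0:1)$ is not singular. Each of the other $p$ points is singular with probability $p^{-3}$. Hence $w_1\geq1-\sum_pp^{-2}>0.54$.
\end{proof}

Let $\Phi(\xi,Y)$ count the positive integers up to $\xi$ with no prime factor up to $Y$. Put
\[
\Delta(\xi,Y)=\frac{\Phi(\xi,Y)}\xi-\prod_{p\leq Y}\Bigl(1-\frac1p\Bigr),\qquad
\EE_B(X)=\frac{N_B(X)}{X^{n+1}}-C_B.
\]
Note that $|\Delta|\leq1$.

\begin{proposition}\label{prop:difference}
There is a constant $A_1$ such that, if $\log\xi\geq A_1(\log Y+\log^2S)$, then
\[
\frac1\xi\int_{\xi/S}^\xi\bigl(\EE_B(X)-\EE_{B^-}(X)\bigr)\dd X=\vol(\kappa_Y)\Bigl(\sum_{m\leq S}w_m\Delta(\theta\xi,Ym)+O(S^{-1/9})\Bigr).
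\]
\end{proposition}
\begin{proof}
Let $X\geq\xi/S$. The difference $N_B(X)-N_{B^-}(X)$ counts the fields that are defined by a form in $X\kappa_Y$ and by no form in $XB^-$. By Lemma~\ref{lem:square}, Theorem~\ref{thm:unique} and Lemma~\ref{lem:lost}, it equals the number of integral $f\in X\kappa_Y$ satisfying condition (b) of Lemma~\ref{lem:lost}, up to an error $O(X^{n+1}\vol(\kappa_Y)S^{-1/9}+X^{n+1-\delta})$.

Let $\psi(d)\in[0,1]$ be the sum of $w_m$ over the $m\leq S$ such that $d$ has no prime factor up to $Ym$. For fixed $f_0=d$, the vectors $(f_1,\dots,f_n)$ satisfying (b) form a set of density $\psi(d)$. Its complement is a union of residue classes to moduli at most $S^{2n+2}$. We apply Proposition~\ref{prop:sieve} to each slice $f_0=d$ of each tile inside $X\kappa_Y$, and use \eqref{eq:boundary}. If $A_1$ is large enough, this gives
\[
\frac{N_B(X)-N_{B^-}(X)}{X^{n+1}}=\int_{\kappa_Y}\psi(\lfloor Xv_0\rfloor)\dd v+O\bigl(\vol(\kappa_Y)S^{-1/9}\bigr).
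\]
On $\kappa_Y$ we have $v_0=\theta+O(1/t)$, and therefore
\[
\frac1\xi\int_{\xi/S}^\xi\psi(\lfloor Xv_0\rfloor)\dd X=\sum_{m\leq S}w_m\frac{\Phi(\theta\xi,Ym)}{\theta\xi}+O(1/S).
\]
These two formulas evaluate $\xi^{-1}\int_{\xi/S}^\xi(N_B(X)-N_{B^-}(X))X^{-n-1}\dd X$, uniformly in $\xi$. Letting $\xi\to\infty$ evaluates $(1-1/S)(C_B-C_{B^-})$ with the same error. Subtracting one evaluation from the other proves the proposition.
\end{proof}

\subsection{Integers without small prime factors}
Oscillation results of the following kind are due to Friedlander, Granville, Hildebrand and Maier \cite{FGHM}. We include a short proof by the Mellin transform method used in \cite{GS}.

\begin{lemma}\label{lem:rough}
There are absolute constants $c_2,A_2>0$ with the following property. If $Z$ is large and $Z\leq\log Y\leq Z^2$, then $|\Delta(Y^u,Y)|\geq Z^{-A_2Z}$ for some $u\geq c_2Z/\log^2Z$.
\end{lemma}
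\begin{proof}
For $0\leq\sigma\leq1$, Legendre's formula gives
\begin{equation}\label{eq:legendre}
|\Delta(\xi,Y)|\leq\sum_{k\mid\prod_{p\leq Y}p}\min\Bigl(\frac1k,\frac1\xi\Bigr)\leq\xi^{-\sigma}\prod_{p\leq Y}(1+p^{\sigma-1}).
\end{equation}
By the case $\sigma=1$ and analytic continuation, for $\operatorname{Re}s>0$ and $s\neq1$ we have
\begin{equation}\label{eq:mellin}
\int_1^\infty\Delta(\xi,Y)\,\xi^{-s}\dd\xi=\frac{\zeta(s)}s\prod_{p\leq Y}(1-p^{-s})-\frac1{s-1}\prod_{p\leq Y}\Bigl(1-\frac1p\Bigr).
\end{equation}
Take $s=1+(\pi i-\log Z)/\log Y$, and put $a_p=\log p/\log Y$. Then
\[
\log\Bigl|\prod_{p\leq Y}(1-p^{-s})\Bigr|=-\sum_{p\leq Y}\frac{Z^{a_p}\cos(\pi a_p)}p+O(1).
\]
The primes with $a_p\leq1/2$ contribute $O(\sqrt Z\log Z)$. Every other prime contributes positively, and those with $a_p>1-1/\log Z$ contribute $\gg Z/\log Z$ by Mertens' theorem. Also $|\zeta(s)|\geq1$, as $s$ is close to $1$, and $|s-1|^{-1}\leq Z^2$. So \eqref{eq:mellin} has absolute value at least $\exp(3c_2Z/\log Z)$ for some $c_2>0$. Substituting $\xi=Y^u$ gives
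\[
\int_0^\infty|\Delta(Y^u,Y)|\,Z^u\dd u\geq\exp(2c_2Z/\log Z).
\]
The range $u\leq c_2Z/\log^2Z$ contributes at most $\exp(c_2Z/\log Z)$. Next take $\sigma=\log(eZ)/\log Y$ in \eqref{eq:legendre}. By convexity $p^\sigma\leq1+eZa_p$, so $|\Delta(Y^u,Y)|Z^u\leq e^{O(Z)-u}$. Hence the range $u\geq A_2Z$ contributes at most $1$ if $A_2$ is large. The integrand must therefore exceed $1$ somewhere between these two ranges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norms}(ii)}
Let $B$ be a body with finitely many caps removed. Let $Z$ be large, and put
\[
S=Z^{10A_2Z},\qquad Y_0=\lceil\exp(A_3Z\log^4Z)\rceil,
\]
where $A_3$ is a large constant. By Lemma~\ref{lem:rough}, there is $\xi$ with $\log\xi\geq c_2A_3Z^2\log^2Z$ and $|\Delta(\theta\xi,Y_0)|\geq S^{-1/10}$. Choose an integer $Y\geq Y_0$ that maximizes $|\Delta(\theta\xi,Y)|/\sqrt Y$. Then
\[
Y\leq Y_0S^{1/5},\qquad|\Delta(\theta\xi,Y)|\geq S^{-1/10},\qquad|\Delta(\theta\xi,Ym)|\leq\sqrt m\,|\Delta(\theta\xi,Y)|\quad(m\geq1).
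\]
We have $S\leq t^{1/(4n)}$, and the hypothesis of Proposition~\ref{prop:difference} holds if $A_3$ is large enough. By Lemma~\ref{lem:weights}, the sum over $m$ in that proposition has absolute value at least $S^{-1/10}/10$, which dominates the error term. So for some $X\in[\xi/S,\xi]$,
\[
|\EE_B(X)-\EE_{B^-}(X)|\gg\vol(\kappa_Y)S^{-1/10}\geq\exp\bigl(-O(Z\log^4Z)\bigr).
\]
Here $Z\log Z\ll\sqrt{\log X}$. Hence one of the bodies $B'\in\{B,B^-\}$ satisfies $|\EE_{B'}(X)|\geq2\mathcal L(X)$, where
\[
\mathcal L(X)=\exp\bigl(-C\sqrt{\log X}\,(\log\log X)^3\bigr)
\]
and $C$ does not depend on $B$ or $Z$.

Starting from $B_0$, repeat this step with rapidly increasing $Z$. We obtain bodies $B_0\supset B_1\supset\cdots$, integers $Y_k$ and reals $X_k\to\infty$ such that $B_{k-1}\setminus B_k\subset W\kappa_{Y_k}$ and $|\EE_{B_k}(X_k)|\geq2\mathcal L(X_k)$. As $\vol(\kappa_Y)\to0$, we can arrange that $Y_j>X_k$ for $j>k$ and that $\sum_{j>k}\vol(W\kappa_{Y_j})\leq\mathcal L(X_k)$. Let $B_\infty=\bigcap_kB_k$, which is again a body.

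For $j>k$, each $v\in W\kappa_{Y_j}$ has $0<|X_kv_3|<1$, so $X_kv$ is not integral. Hence $N_{B_\infty}(X_k)=N_{B_k}(X_k)$. Counting lattice points in the convex sets $XB_k$ and $XB_\infty$ as $X\to\infty$ gives
\[
0\leq C_{B_k}-C_{B_\infty}\leq\vol(B_k\setminus B_\infty)\leq\mathcal L(X_k).
\]
Therefore $|\EE_{B_\infty}(X_k)|\geq\mathcal L(X_k)$ for all $k\geq1$, as required.

Finally, $B_\infty\subset[-1,1]^{n+1}$. By \eqref{eq:inside}, it contains every $v$ with $\Ht(v)\leq\min\bigl(M^{-2},\sqrt{(1-\tau)/(1+n\tau)}\bigr)$. If $n\geq6$, we may take $M$ arbitrarily close to $1$ and $\tau$ arbitrarily small, which gives the last assertion. \qed

\end{document}
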